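# Branch cuts and the integral cohomology of toric arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Pagaria's Orlik–Solomon presentation of the associated graded integral cohomology ring of a toric arrangement complement, and of its dependence on the poset of layers. The generators are the classes of intersections of branch cuts. The boundary of such an intersection is another one, so a single induction gives a basis. The relations are read off from intersections. The proof uses no spectral sequence, no covering space and no earlier theorem on the cohomology of arrangements. It also presents the ungraded ring.

## 1. The theorem and its known proofs

### Notation

Cohomology has integer coefficients. Let $\Lambda$ be a lattice of rank $r$ and $T=\operatorname{Hom}(\Lambda,\mathbb C^*)$. Then $H^*(T)=\bigwedge\Lambda$, where $\lambda\in\Lambda$ stands for the class of $d\arg\lambda/2\pi$.

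A *toric arrangement* $\Delta$ is a family of functions $z_e=a_e\chi_e$, with $a_e\in\mathbb C^*$ and $0\ne\chi_e\in\Lambda$, indexed by a finite totally ordered set $E$. Put
$$H_e=\{z_e=1\},\qquad H_S=\bigcap_{s\in S}H_s,\qquad M=T\setminus\bigcup_{e\in E}H_e .$$
The $H_e$ need not be connected or distinct.

A *layer* is a component $W$ of some $H_S$, and its *rank* is its complex codimension. Let $E_W=\{e: W\subseteq H_e\}$. Let $\Lambda_W$ be the group of characters constant on $W$. Then
$$\Lambda_W=\Lambda\cap\operatorname{span}(\chi_e:e\in E_W),\qquad H^*(W)=\textstyle\bigwedge\Lambda\big/(\Lambda_W).$$
The *poset of layers* is ordered by reverse inclusion and labelled by the sets $E_W$. If the $H_e$ are connected and distinct, the labels just name the atoms.

A tuple $S$ in $E$ is *independent* if its characters $\chi_S$ are linearly independent. A *pair* $(W,S)$ consists of an independent tuple $S$ and a component $W$ of $H_S$.

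Define $GOS(\Delta)$ to be the graded-commutative $\bigwedge\Lambda$-algebra with one generator $y_{W,S}$ for each pair, subject to $y_{T,\emptyset}=1$ and the relations below. Elements of $\Lambda$ have bidegree $(1,0)$, and $y_{W,S}$ has bidegree $(0,|S|)$.

- **(R0)** If the concatenation $SS'$ is independent, then $y_{W,S}\,y_{W',S'}=\sum_{W''}y_{W'',SS'}$, summed over the components $W''$ of $W\cap W'$. Otherwise the product is $0$.
- **(R1)** $y_{W,\sigma S}=\operatorname{sgn}(\sigma)\,y_{W,S}$ for every permutation $\sigma$.
- **(R2)** $\lambda\,y_{W,S}=0$ for $\lambda\in\Lambda_W$.
- **(R3)** $\sum_{i=0}^k(-1)^i\,y_{W,X\setminus s_i}=0$ whenever $W$ has rank $k$ and $X=(s_0,\dots,s_k)$ is a tuple of distinct elements of $E_W$ whose characters have rank $k$. Terms with $X\setminus s_i$ dependent are omitted.

In the arXiv text of [Pa], (R3) is written only for circuits $X$. The form above is the one that its proof needs, and the theorem is false with circuits alone (Remark 1).

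Let $F_q\subseteq H^*(M)$ be the $H^*(T)$-submodule generated by $H^{\le q}(M)$, and put $\operatorname{gr}H^*(M)=\bigoplus_qF_q/F_{q-1}$.

Now suppose that $\Delta$ is *essential*, meaning that $\Gamma=\sum_e\mathbb Z\chi_e$ has finite index in $\Lambda$. Put $G=\Lambda/\Gamma$, and let
$$x\in\operatorname{Ext}^1(G,\Gamma)/\operatorname{Aut}(G)$$
be the class of the extension $0\to\Gamma\to\Lambda\to G\to0$.

Fix a basis $B\subseteq E$, that is, a maximal independent set. Write $\chi_j=\sum_{i\in B}c_{ij}\chi_i$ for $j\notin B$. Fix a maximal forest in the bipartite graph whose edges are the $ij$ with $c_{ij}\neq0$. The arrangement is in *normal form* if $c_{ij}>0$ on this forest. This can always be achieved by replacing some $z_e$ by $z_e^{-1}$.

**Theorem** (Pagaria [Pa, Theorem 6.4]).

**(a)** *For every toric arrangement, $GOS(\Delta)\cong\operatorname{gr}H^*(M)$ as bigraded $H^*(T)$-algebras.*

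**(b)** *For an arrangement in normal form, the poset of layers determines $\Gamma$, the elements $\chi_e\in\Gamma$, and $G$. The poset together with $x$ determines $GOS(\Delta)$.*

### Known proofs

Pagaria proves (a) with the Leray spectral sequence of $M\hookrightarrow T$. He uses Brieskorn's lemma, the Orlik–Solomon theorem [OS], the integral degeneration theorem of Callegaro–Delucchi [CD], and the Poincaré polynomial found by Looijenga [Lo] and De Concini–Procesi [DP]. For (b) he adapts Lenz's reconstruction of the signs of a matrix [Le].

Later work gives other routes to (a), often in greater generality.

- Moci–Pagaria [MP] obtain the degeneration from an additive computation with homotopy colimits and Alexander duality.
- Callegaro–D'Adderio–Delucchi–Migliorini–Pagaria [CDDMP] present the ungraded ring. They prove identities of logarithmic forms in the unimodular case, where all nonempty $H_S$ are connected. They reach the general case through separating covers.
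- Bazzocchi–Pagaria–Pismataro [BPP] push forward the Varchenko–Gelfand relations [VG] in the central unimodular case. They then establish a deletion–restriction sequence and use separating covers. This is the closest proof to ours.
- Bibby–Ramsey [BR] recover the graded ring using Gröbner bases, the Leray spectral sequence and [BPP].

### What is new

The contribution is the proof, which simplifies three steps.

1. The generators are explicit submanifolds of $M$, from a family closed under taking boundaries. One Gysin induction then gives the basis, torsion-freeness and the filtration together (§3).
2. Relation (R3) is proved directly at each layer, with no reduction to the unimodular case (§4).
3. The reconstruction of signs in (b) is replaced by differentiating one determinant (§6).

Several ideas are borrowed. Real representatives of cohomology classes are familiar for hyperplane arrangements [BZ], and so is deletion–restriction. The identity of Heaviside functions in §4 comes from [VG], and the idea of pushing it forward comes from [BPP]. In §6 we use a form of the known fact that Rayleigh differences of symmetric determinantal polynomials are squares (see [AV]). We prove everything that we use from these sources.

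## 2. Cuts

### Topological tools

Let $N$ be an oriented manifold. Let $Z\subseteq N$ be a cooriented submanifold of codimension $k$ that is closed as a subset. It has a Gysin map $i_!:H^*(Z)\to H^{*+k}(N)$ and a class $[Z]=i_!(1)$. This class is additive over components, changes sign with the coorientation, and commutes with restriction to open subsets.

We use three textbook facts; see [Br, §VI.11] and [CG, §2.6].

- **(G1)** $\alpha\,[Z]=i_!(\alpha|_Z)$ for $\alpha\in H^*(N)$.
- **(G2)** If $Z$ and $Z'$ are transverse, then $[Z][Z']=[Z\cap Z']$, with the coorientations concatenated. The class of a fibre of a submersion $N\to S^1$ is the pullback of the generator of $H^1(S^1)$.
- **(G3)** A closed cooriented submanifold $Y\subseteq N$ of codimension $2$ gives an exact sequence
$$\cdots\to H^{j-2}(Y)\to H^j(N)\to H^j(N\setminus Y)\xrightarrow{\operatorname{res}}H^{j-1}(Y)\to\cdots .$$
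Let $\bar Z\subseteq N$ be a closed cooriented submanifold with boundary $\partial\bar Z=\bar Z\cap Y$. Then, for homogeneous $\alpha\in H^*(N)$,
$$\operatorname{res}\big(\alpha\,[\bar Z\setminus Y]\big)=\pm\,\alpha|_Y\,[\partial\bar Z].$$

Under Poincaré duality, (G3) is the Borel–Moore homology sequence of $(N,Y)$. Its formula says that the boundary of a fundamental class is the fundamental class of the boundary.

### The generators

Polar coordinates give $T=K\times P$, with $K=\operatorname{Hom}(\Lambda,S^1)$ and $P=\operatorname{Hom}(\Lambda,\mathbb R)$. Here $\arg z_e$ is a function on $K$, and $\ell_e=\log|z_e|$ is an affine function on $P$.

For a pair $(W,S)$ we have
$$W=K_W\times\{\ell_s=0\text{ for }s\in S\},$$
where $K_W$ is a component of $\{\arg z_s=0\text{ for }s\in S\}\subseteq K$. Define the **cut**
$$Q_{W,S}=K_W\times\{\ell_s>0\text{ for }s\in S\}.$$
Equivalently, intersect the branch cuts $\{z_s\in(1,\infty)\}$ of the functions $\log(1-z_s)$ for $s\in S$, and take the component whose closure contains $W$.

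The cut is a connected submanifold of real codimension $|S|$. Coorient it by the forms $d\arg z_s$, in the order of $S$. The points of its closure that are not in the cut lie in $\bigcup_{s\in S}H_s$. So $Q_{W,S}\cap M$ is closed in $M$, and we may define
$$\eta_{W,S}=[Q_{W,S}\cap M]\in H^{|S|}(M).$$
In particular $\eta_{T,\emptyset}=1$.

**Lemma 1.** *The classes $\eta_{W,S}$ satisfy (R0), (R1) and (R2) in $H^*(M)$.*

*Proof.* Relation (R1) is the rule for coorientations. If $\lambda\in\Lambda_W$, then $\arg\lambda$ is constant on $Q_{W,S}$, so (G1) gives (R2).

For (R0), write $Q=Q_{W,S}$ and $Q'=Q_{W',S'}$. If $SS'$ is independent, these cuts are transverse, and
$$Q\cap Q'=(K_W\cap K_{W'})\times\{\ell_s>0\text{ for }s\in SS'\}=\bigsqcup_{W''}Q_{W'',SS'}.$$
Apply (G2).

If $SS'$ is dependent, choose $0\ne\lambda\in\Lambda_W\cap\Lambda_{W'}$. Then $\arg\lambda$ is constant on each of $Q$ and $Q'$. If the two constants differ, the cuts are disjoint and the product is zero.

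If they agree, take a one-parameter subgroup $\gamma$ of $K$ with $\lambda(\gamma(u))=e^{iu}$. Since $M$ is open, there is a continuous $\epsilon:M\to(0,\pi)$ such that $\gamma(u)t\in M$ for $0\le u\le\epsilon(t)$. The map $t\mapsto\gamma(\epsilon(t))t$ is homotopic to the identity of $M$ and moves $Q\cap M$ off $Q'$. Hence $\eta_{W',S'}$ restricts to zero on $Q\cap M$, and the product vanishes by (G1). ∎

## 3. The basis

Call a pair $(W,S)$ **nbc** (no broken circuit) if $S$ is increasing and there is no $e\in E_W$ with
$$\chi_e\in\operatorname{span}(\chi_s: s\in S,\ s>e).\tag{1}$$
By (R2), the product $\alpha\,\eta_{W,S}$ is well defined for $\alpha\in H^*(W)$.

**Proposition 2.** *The following map is an isomorphism of $H^*(T)$-modules:*
$$\bigoplus_{(W,S)\ \mathrm{nbc}}H^*(W)\longrightarrow H^*(M),\qquad(\alpha_{W,S})\longmapsto\sum\alpha_{W,S}\,\eta_{W,S}.$$

*Proof.* We use induction on $|E|$, for all tori at once. In this proof we also allow $\chi_e=0$, which changes nothing in §2. The case $E=\emptyset$ is trivial. Let $n=\max E$.

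Suppose $z_n$ is constant. If $H_n=\emptyset$, deleting $n$ changes neither side. If $H_n=T$, both sides are zero, because $M=\emptyset$ and $e=n$ always satisfies (1).

Now suppose $\chi_n\neq0$. Let $M'$ be the complement of the arrangement $\Delta'=(z_e)_{e<n}$. Each component $Y$ of $H_n$ is a translate of a torus with character lattice $\Lambda/\Lambda_Y$. It carries the arrangement $\Delta_Y=(z_e|_Y)_{e<n}$, whose complement is $M_Y=Y\cap M'$. By (G3) there is a long exact sequence
$$\cdots\to H^j(M')\to H^j(M)\xrightarrow{\operatorname{res}}\bigoplus_YH^{j-1}(M_Y)\to\cdots .$$

The nbc pairs of $\Delta$ are of two kinds.

*Pairs with $n\notin S$.* These are exactly the nbc pairs of $\Delta'$, because $e=n$ never satisfies (1). Their classes on $M$ are the restrictions of their classes on $M'$.

*Pairs with $n\in S$.* Here $W$ lies in a unique $Y$. Reading (1) modulo $\chi_n$ shows that $(W,S)\mapsto(W,S\setminus n)$ is a bijection from these pairs to the nbc pairs of all the $\Delta_Y$. Consider the manifold with boundary
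$$\bar Q=K_W\times\{\ell_n\ge0,\ \ \ell_s>0\text{ for }s\in S\setminus n\}.$$
Its intersection with $M'$ is closed in $M'$. Its interior is $Q_{W,S}$. Its boundary is $\bar Q\cap H_n$, which is the cut of $(W,S\setminus n)$ in $Y$. So (G3) gives
$$\operatorname{res}(\alpha\,\eta_{W,S})=\pm\,\alpha\,\eta_{W,S\setminus n}\in H^*(M_Y).$$

By induction for the $\Delta_Y$, the summands of the second kind map isomorphically onto $\bigoplus_YH^*(M_Y)$. In particular $\operatorname{res}$ is onto, so $H^*(M')\to H^*(M)$ is injective with image $\ker(\operatorname{res})$. By induction for $\Delta'$, the summands of the first kind map isomorphically onto this kernel. The proposition follows. ∎

A class of degree at most $q$ involves only summands with $|S|\le q$. Each summand is the $H^*(T)$-submodule generated by $\eta_{W,S}$. Therefore
$$F_q=\bigoplus_{(W,S)\ \mathrm{nbc},\ |S|\le q}H^*(W)\,\eta_{W,S}.\tag{2}$$

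## 4. The last relation

**Lemma 3.** *For $W$ and $X$ as in (R3), we have $\sum_i(-1)^i\eta_{W,X\setminus s_i}\in F_{k-1}$.*

*Proof.* Fix a basis $\lambda_1,\dots,\lambda_k$ of $\Lambda_W$, and compute determinants in this basis. The forms $d\arg\lambda_1,\dots,d\arg\lambda_k$ coorient the closed submanifold
$$Z=(K_W\times P)\cap M$$
of $M$. For $s\in E_W$, the function $z_s$ is real, positive and different from $1$ on $Z$. So $\ell_s$ has no zero on $Z$, and the indicator function $h_s$ of $\{\ell_s>0\}$ belongs to $H^0(Z)$. Write $h_A=\prod_{s\in A}h_s$.

*Step 1: the image of a monomial.* Let $A$ be an independent tuple in $E_W$, and let $W_A$ be the component of $H_A$ containing $W$. The group $\Lambda_W/\Lambda_{W_A}$ is free. Choose $\mu_1,\dots,\mu_j\in\Lambda_W$ lifting a basis of it, and put
$$\theta_A=\operatorname{sgn}\det(\mu_1,\dots,\mu_j,\chi_A)\cdot\mu_1\cdots\mu_j\in\textstyle\bigwedge^j\Lambda .$$
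The $\mu_l$ and $\Lambda_{W_A}$ generate $\Lambda_W$. So $K_W$ is cut out of $K_{W_A}$ by fixing the values of $\arg\mu_1,\dots,\arg\mu_j$. Hence $\{h_A=1\}\subseteq Z$ is the transverse intersection of these $j$ level sets with $Q_{W_A,A}\cap M$. By (G2),
$$i_!(h_A)=\theta_A\,\eta_{W_A,A}\in F_{|A|}.\tag{3}$$

*Step 2: an identity of functions.* Put $d_i=(-1)^i\det(\chi_{X\setminus s_i})$ and $C_\pm=\{s_i:\pm d_i>0\}$. The $d_i$ are not all zero, and $\sum_id_i\chi_{s_i}=0$ by Cramer's rule. The function $\sum_id_i\ell_{s_i}$ is therefore constant. It vanishes on $W$, so it is zero.

Let $C$ be either $C_+$ or $C_-$. It follows that no point has $\ell_s<0$ for all $s\in C$ and $\ell_s>0$ for all $s\in X\setminus C$. In other words,
$$0=h_{X\setminus C}\prod_{s\in C}(h_s-1)=\sum_{D\subseteq C}(-1)^{|D|}h_{X\setminus D}.$$
Subtract the identity for $C_+$ from the identity for $C_-$. The terms $h_X$ cancel. Every remaining $X\setminus D$ is independent, because $D$ contains some $s_i$ with $d_i\ne0$. Applying (3) gives the following relation in $H^k(M)$:
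$$\Big(\sum_{\emptyset\ne D\subseteq C_-}-\sum_{\emptyset\ne D\subseteq C_+}\Big)(-1)^{|D|}\,\theta_{X\setminus D}\;\eta_{W_{X\setminus D},\,X\setminus D}=0.\tag{4}$$

For $D=\{s_i\}$ we have $W_{X\setminus D}=W$ and $\theta_{X\setminus D}=(-1)^i\operatorname{sgn}d_i$. So these terms add up to $\sum_i(-1)^i\eta_{W,X\setminus s_i}$. The terms with $|D|\ge2$ lie in $F_{k-1}$. ∎

## 5. Proof of part (a)

By Lemmas 1 and 3, sending $y_{W,S}$ to $\eta_{W,S}\bmod F_{|S|-1}$ defines a map of bigraded $H^*(T)$-algebras
$$\Phi:GOS(\Delta)\to\operatorname{gr}H^*(M).$$

By (R0) and (R1), the $y_{W,S}$ with $S$ increasing generate $GOS(\Delta)$ as an $H^*(T)$-module. Suppose such a pair is not nbc, and choose $e$ as in (1). Then $e\notin S$, since $S$ is independent. Apply (R3) to $X=S\cup\{e\}$. For $s<e$ the tuple $X\setminus s$ is dependent. So (R3) writes $y_{W,S}$ as a combination of generators $y_{W,S'}$, where $S'$ is obtained by replacing an element of $S$ by the smaller element $e$.

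This process terminates, so the nbc pairs already generate. By (R2), the first map in
$$\bigoplus_{(W,S)\ \mathrm{nbc}}H^*(W)\longrightarrow GOS(\Delta)\xrightarrow{\ \Phi\ }\operatorname{gr}H^*(M)$$
is well defined and onto. The composite is bijective by Proposition 2 and (2). Hence $\Phi$ is an isomorphism. ∎

**Corollary 4.** *The ungraded algebra $H^*(M)$ is presented over $H^*(T)$ by the same generators, with (R3) replaced by (4).*

*Proof.* These relations hold in $H^*(M)$. Relation (4) differs from (R3) only by multiples of generators with shorter tuples. So the same rewriting, with an induction on $|S|$, shows that the nbc pairs generate the presented algebra as a module. Conclude by Proposition 2 as above. ∎

Ungraded presentations were obtained earlier in [CDDMP] and [BPP].

## 6. Proof of part (b)

**Lemma 5.** *Let $(v_e)_{e\in E}$ and $(v'_e)_{e\in E}$ be spanning families of nonzero vectors in $\mathbb R^r$. Suppose $|\det v_I|=|\det v'_I|$ for every $r$-element subset $I$ of $E$. Then there are signs $\varepsilon_e$ such that $(v'_e)$ and $(\varepsilon_ev_e)$ satisfy the same linear relations.*

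*Proof.* Take indeterminates $u_e$ and write $\partial_e=\partial/\partial u_e$. Put
$$L=\sum_eu_e\,v_ev_e^{\mathsf T},\qquad p_{ef}=p_{fe}=v_e^{\mathsf T}L^{-1}v_f\in\mathbb R(u),$$
and define $L'$ and $p'_{ef}$ likewise. By the Cauchy–Binet formula,
$$\det L=\sum_I(\det v_I)^2\prod_{e\in I}u_e=\det L'.$$
The formulas for the derivative of a determinant and of an inverse give
$$\frac{\partial_e\det L}{\det L}=p_{ee},\qquad\partial_g\,p_{ef}=-p_{eg}\,p_{gf}.\tag{5}$$
So $p_{ef}^2=-\partial_fp_{ee}$ is determined by $\det L$. Since $\mathbb R(u)$ is a field, $p'_{ef}=\varepsilon_{ef}\,p_{ef}$ for constant signs $\varepsilon_{ef}$.

At $u=(1,\dots,1)$ the matrix $L$ is positive definite, so $p_{ee}\ne0$. By the second formula in (5), the condition $p_{ef}\ne0$ is then an equivalence relation on $E$. Comparing that formula for $p$ and $p'$ gives $\varepsilon_{ef}=\varepsilon_{eg}\varepsilon_{gf}$ within each class. Choose one $g$ in each class, and put $\varepsilon_e=\varepsilon_{eg}$ for $e$ in that class. Then $p'_{ef}=\varepsilon_e\varepsilon_f\,p_{ef}$ for all $e,f$.

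At $u=(1,\dots,1)$ this says that $(v'_e)$ and $(\varepsilon_ev_e)$ have the same Gram matrix, each for a positive definite inner product. The kernel of such a Gram matrix is the space of linear relations. ∎

*Proof of (b).* The components of $H_S$ are the minimal elements $W$ of the poset with $S\subseteq E_W$. The set $S$ is independent exactly when such elements exist and have rank $|S|$. In that case their number $m(S)$ is the greatest common divisor of the maximal minors of $\chi_S$.

So the poset determines the bases, the bipartite graph of $B$, and all the numbers $|\det\chi_I|$ with $|I|=r$. For each $i$, it also determines the greatest common divisor of the $i\times i$ minors of $\chi_E$. By Smith normal form, it determines $G$.

Let $\Delta$ and $\Delta'$ have the same poset and be in normal form for the same basis and forest. Lemma 5 gives $c'_{ij}=\varepsilon_i\varepsilon_jc_{ij}$. Positivity forces $\varepsilon_i=\varepsilon_j$ along each edge of the forest. Since the forest is maximal, this holds along every edge of the graph. Thus $c'=c$, and $\chi_e\mapsto\chi'_e$ defines an isomorphism $\Gamma\to\Gamma'$.

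By the definition of equivalence of extensions, $x=x'$ means that this isomorphism extends to an isomorphism $\Lambda\to\Lambda'$. Relations (R0)–(R3) involve only $\Lambda$, the $\chi_e$ and the poset. Hence $GOS(\Delta)\cong GOS(\Delta')$. ∎

Since $\Lambda\otimes\mathbb Q=\Gamma\otimes\mathbb Q$, the class $x$ is not needed over $\mathbb Q$. This recovers the rational statement [Pa, Theorem 4.6].

## 7. Comparison with the statement in [Pa]

These remarks are not used in the proofs above.

**Remark 1 (circuits alone do not suffice in (R3)).** In $(\mathbb C^*)^3$ take
$$(z_1,z_2,z_3,z_4)=(t_1,\ t_2,\ t_1t_2,\ t_1t_3^2).$$
The layers of rank three are the two points $(1,1,\pm1)$. Modulo (R0) and (R1), the part of bidegree $(0,3)$ is free on six generators, namely the tuples $124$, $134$, $234$ at each point.

The only circuit is $123$. Its relation gives just one relation in this bidegree, by multiplication with $y_{H_4,4}$. The quotient has rank $5$. But Proposition 2 shows that $\operatorname{gr}H^*(M)$ has rank $4$ in this bidegree. One needs the relation for $X=1234$ at each point separately. The corrigendum to [CDDMP] makes the same correction to the index set of the ungraded presentation.

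**Remark 2 ($\Phi$ is Pagaria's isomorphism).** Let $\omega_s$ be the class of $d\log(1-z_s)/2\pi i$, and let $\omega_S=\prod_{s\in S}\omega_s$. Pagaria's map is $H^*(T)$-linear, and the image of $y_{W,S}$ is specified by its germs on $T$. These are $\omega_S$ at points of $W$ and zero elsewhere.

The class $\eta_{W,S}$ has the same germs. Indeed, $\{z_s\in(1,\infty)\}$ is a fibre of $\arg(1-z_s)$, so its class is $\omega_s$. By (G2), the germ of $\eta_{W,S}$ at a point $p\in K_W\times P$ is $\omega_S$. If $p\notin W$, then some $z_s(p)\neq1$, so this germ is zero. Outside the closed set $K_W\times P$ the germ is also zero.

**Remark 3 ($x$ is coherent).** In [Pa], $x$ is regarded as an element of a subset $\mathcal C/\operatorname{Aut}(G)$ of *coherent* classes. For $S\subseteq E$, let $\Gamma^S$ and $\Lambda^S$ be the intersections of $\operatorname{span}(\chi_S)$ with $\Gamma$ and $\Lambda$. Coherence requires that the largest subgroup of $G$ over which
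$$0\to\Gamma/\Gamma^S\to\Lambda/\Gamma^S\to G\to0$$
splits have order $[\Lambda^S:\Gamma^S]$. This holds for our $x$. Since $\Gamma/\Gamma^S$ is torsion-free, that subgroup is the isomorphic image of the torsion subgroup $\Lambda^S/\Gamma^S$ of the middle term.
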